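# Duality for partial Hasse invariants by factoring Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bijakowski proved that the partial and primitive Hasse invariants of a $p$-divisible group with a Pappas–Rapoport filtration are compatible with Cartier duality, over a base that is smooth or locally semi-perfect. We give a shorter proof, valid over every base of characteristic $p$. The crystalline part of his argument is replaced by one factorization of the Frobenius isogeny.

## 1. Introduction

**Known results.** Fargues [Fa, Prop. 2] proved that a $p$-divisible group $G$ and its Cartier dual $G^D$ have the same Hasse invariant. Conrad [Co, Thm. 2.3.5] proved that the two invariants generate the same ideal. Bijakowski [B1, §1] gave a short proof by a lemma on determinants, and in [B3] extended it to refined invariants for unramified actions.

For a ramified action with a Pappas–Rapoport filtration [PR], the Hasse invariant factors into partial invariants $ha_i^{[j]}$. These factor in turn into primitive invariants $m_i^{[j]}$ and $hasse_i$ (Reduzzi–Xiao [RX], Bijakowski [B2]). The main theorem of [B1] says that $G^D$ inherits a Pappas–Rapoport filtration and that all these invariants are compatible with duality. For $hasse_i$ and $ha_i^{[j]}$, it assumes that the base is smooth or locally the spectrum of a semi-perfect ring. I know of no other proof of this theorem.

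The difficult case is $hasse_i$. To treat it, [B1, 3.9–3.13] proceeds in three steps:

1. It constructs a conjugate flag of length $2e$, where $e$ is the ramification index.
2. It divides the relation $VF=p$ by powers of the uniformizer, after evaluating the Dieudonné crystal on $A_{\mathrm{cris}}$ or on a smooth lift. This is the source of the hypothesis on the base.
3. It deduces a symmetry of the flag by a double inclusion, and rewrites the Hasse maps in terms of the flag.

**What is new.** We replace this argument by Lemma 1 and a rank count. The filtration gives a factorization $F_G=c\circ a$ of the Frobenius isogeny. The relation $V_G\circ c\circ a=p$ can then be rotated to $a\circ V_G\circ c=p$, and this yields the one identity that is needed.

The proof uses no lift of the base, no period ring and no conjugate flag. Its only additional input is the classical description of subgroups of a Frobenius kernel. It also removes the hypothesis on the base.

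**What is borrowed.** The dual filtration, the determinant lemma, the subquotients to which that lemma is applied, and the product formula are those of [B1]. The product formula goes back to [RX]. All of them are proved again here. The same subquotients underlie the $F$-zips of Shen and Zheng [SZ]. For Hilbert modular varieties, the isogeny $a$ corresponds to the partial Frobenius that Diamond [Di] constructs by Dieudonné theory in order to define weight-shifting operators.

## 2. Setting and statement

Let $K/\mathbb Q_p$ be finite, with ring of integers $\mathcal O$, uniformizer $\pi$, ramification index $e\ge1$ and residue field $k$ of degree $f$. Thus $\mathcal O/p=k[\pi]/(\pi^e)$. Let $S$ be any $k$-scheme.

A *bundle* is a finite locally free $\mathcal O_S$-module, and a *subbundle* is a local direct summand. The superscript $(p)$ denotes pullback by Frobenius. Elements of sheaves are local sections.

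### Standard facts

We use the following three facts. The first two are needed already to state the theorem.

**(A) The de Rham bundle** [BBM, §§3.3, 4.3, 5.3]. The functor $G\mapsto E=H^1_{\mathrm{dR}}(G)$, from $p$-divisible groups over $S$ to bundles, is contravariant, additive and compatible with base change. The rank of $E$ is the height of $G$, and $\omega=\omega_G$ is a functorial subbundle of $E$. The isogenies $F_G$ and $V_G$ induce $F:E^{(p)}\to E$ and $V:E\to E^{(p)}$, and
$$\operatorname{im}V=\ker F=\omega^{(p)}.$$
There is a perfect pairing $\langle\ ,\ \rangle$ between $E$ and $H^1_{\mathrm{dR}}(G^D)$, functorial and compatible with base change. Under it, $\omega_{G^D}=\omega^\perp$, and the map $V$ of $G^D$ is the transpose of the map $F$ of $G$.

**(B) Freeness** [FGL, §I.B.1]. If $\mathcal O$ acts on $G$, then $E$ is locally free over $\mathcal O_S\otimes_{\mathbb Z_p}\mathcal O$.

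**(C) Groups of height one** [SGA3, VII$_A$, §7], [dJ, §2]. The functor $C\mapsto(\omega_C,V_C^*)$ is an anti-equivalence from finite locally free commutative $S$-group schemes killed by Frobenius to bundles $M$ with a linear map $M\to M^{(p)}$. Closed immersions correspond to surjections, and $\ker F_G$ corresponds to $(\omega,V)$.

Recall also that the quotient of $G$ by a finite locally free subgroup $C$ is $p$-divisible, and that $\omega_{G/C}\to\omega_G\to\omega_C\to0$ is exact.

### The invariants

Let $G$ be a $p$-divisible group over $S$ of height $efh$ with an action of $\mathcal O$. Give $G^D$ the dual action.

A bundle $M$ with an $\mathcal O$-action is graded by $i\in\mathbb Z/f$, where $\lambda\in k$ acts on $M_i$ by $\lambda^{p^i}$. We have $(M^{(p)})_i=(M_{i-1})^{(p)}$. All maps below are $\mathcal O$-linear, so they preserve the grading. **From now on, ranks and determinants are taken in each degree $i$ separately.** With this convention, (B) gives
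$$\ker(\pi^j\mid E)=\pi^{e-j}E,\quad\text{a subbundle of rank } jh\qquad(0\le j\le e).\tag{1}$$

A *Pappas–Rapoport filtration of rank $d$* is a chain of $\mathcal O$-stable subbundles
$$0=W_0\subset W_1\subset\dots\subset W_e=\omega$$
such that $\pi W_j\subset W_{j-1}$ and $P_j=W_j/W_{j-1}$ has rank $d$ for $1\le j\le e$. Fix one, and put $P_0=P_e^{(p)}$. By (1) and (A),
$$W_j\subset\pi^{e-j}E,\qquad V(\pi^{e-j}E)=\pi^{e-j}\omega^{(p)}\subset W_j^{(p)}.\tag{2}$$
Hence $V$ induces the *partial Hasse maps* $\mathrm{Ha}_j:P_j\to P_j^{(p)}$.

Since $\ker\pi^{e-1}=\pi E$, formula (2) also shows that
$$v:\pi^{e-1}E\to P_0,\qquad v(\pi^{e-1}z)=Vz \bmod W_{e-1}^{(p)},$$
is well defined and surjective. The *primitive Hasse maps* $\mu_j:P_j\to P_{j-1}$ are
$$\mu_1=v|_{W_1},\qquad \mu_j=\text{multiplication by }\pi\quad(2\le j\le e).$$

If $\mu:P\to P'$ is a map between bundles of equal rank, then $\det\mu$ is a section of $\det P'\otimes(\det P)^{-1}$. Put $L_i^{[j]}=\det (P_j)_i$. In degree $i$, the maps above give the invariants of [B1]:

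| Map | Determinant | Line bundle |
|---|---|---|
| $\mu_1$ | $hasse_i(G)$ | $(L_{i-1}^{[e]})^p\,(L_i^{[1]})^{-1}$ |
| $\mu_j$, $j\ge2$ | $m_i^{[j]}(G)$ | $L_i^{[j-1]}\,(L_i^{[j]})^{-1}$ |
| $\mathrm{Ha}_j$ | $ha_i^{[j]}(G)$ | $(L_{i-1}^{[j]})^p\,(L_i^{[j]})^{-1}$ |

We write $\det\mu\simeq\det\nu$ for an isomorphism of the two line bundles that carries one section to the other. A superscript $D$ marks the objects attached to $G^D$.

**Theorem.** *Let $S$ be any $k$-scheme, and let $G$ and $W_\bullet$ be as above. Put*
$$U_j=\{x\in E:\pi^{e-j}x\in W_j\}\qquad(0\le j\le e).$$

*(a) The sheaves $W_j^D=U_j^\perp$ form a Pappas–Rapoport filtration of rank $h-d$ for $G^D$.*

*(b) For $1\le j\le e$, there is a canonical isomorphism $\det\mu_j\simeq\det\mu_j^D$.*

*(c) For $1\le j\le e$, there is a canonical isomorphism $\det\mathrm{Ha}_j\simeq\det\mathrm{Ha}_j^D$.*

The filtration in (a) does not depend on $\pi$. It is the filtration of [B1], where $U_j$ is written $\mathcal F^{[2e-j]}$. The case $e=1$ is the unramified theorem of [B1]. The case $K=\mathbb Q_p$ is the classical statement: there is an isomorphism $(\det\omega_G)^{p-1}\cong(\det\omega_{G^D})^{p-1}$ carrying $ha(G)$ to $ha(G^D)$.

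## 3. Two lemmas

**Lemma 1.** *If $y\in E^{(p)}$ and $\pi y\in W_{e-1}^{(p)}$, then $Fy\in\pi^{e-1}E$ and $v(Fy)=0$.*

*Proof.* Put $W=W_{e-1}$. By (2), $VW\subset W^{(p)}$. So (C) gives an $\mathcal O$-stable finite locally free subgroup $C\subset\ker F_G$ with $\omega_C=\omega/W$. Frobenius then factors into $\mathcal O$-linear isogenies
$$G\xrightarrow{\ a\ }G'=G/C\xrightarrow{\ c\ }G^{(p)},\qquad\text{with } a^*\omega_{G'}=W.$$
Let $E'$ and $V'$ be the de Rham bundle and Verschiebung of $G'$. By functoriality of Verschiebung and (A),
$$Va^*E'=(a^*)^{(p)}V'E'=(a^*)^{(p)}\omega_{G'}^{(p)}=W^{(p)}.\tag{3}$$

From $V_G\,c\,a=p$ we get $(a\,V_G\,c)\,a=pa$. Since $a$ is an epimorphism, $a\,V_G\,c=p$. Therefore $c^*Va^*=0$, and (3) shows that $c^*$ kills $W^{(p)}$.

In particular $\pi c^*y=0$. By (1) applied to $G'$, we can write $c^*y=\pi^{e-1}z$ locally, with $z\in E'$. Then
$$Fy=a^*c^*y=\pi^{e-1}a^*z.$$
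So $v(Fy)$ is the class of $Va^*z$ modulo $W^{(p)}$, which is zero by (3). ∎

**Lemma 2** (Bijakowski). *Let*
$$0\to P\xrightarrow{\iota}H\xrightarrow{q}Q\to0,\qquad 0\to Q'\xrightarrow{\alpha}H\xrightarrow{\beta}P'\to0$$
*be exact sequences of bundles, with $P$ and $P'$ of equal rank. Then canonically $\det(\beta\iota)\simeq\det(q\alpha)$.*

*Proof.* The sequences give canonical isomorphisms
$$\det P\otimes\det Q\cong\det H\cong\det P'\otimes\det Q'.$$
Consider the map $(\iota,\alpha):P\oplus Q'\to H$. In a local splitting $H=P\oplus Q$, it is block triangular with diagonal blocks $1$ and $q\alpha$. In a local splitting $H=P'\oplus Q'$, it is block triangular with diagonal blocks $\beta\iota$ and $1$. So the displayed isomorphisms give $\det(q\alpha)\simeq\det(\iota,\alpha)\simeq\det(\beta\iota)$. ∎

## 4. Proof of the theorem

### Part (a)

We have $U_0=E$ and $U_e=\omega$. The inclusions $\pi W_j\subset W_{j-1}\subset W_j$ give $\pi U_{j-1}\subset U_j\subset U_{j-1}$. Multiplication by $\pi^{e-j}$ identifies $E/U_j$ with $\pi^{e-j}E/W_j$, which is a bundle of rank $j(h-d)$ by (1) and (2). Taking orthogonals proves (a).

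### Part (b)

For $1\le j\le e$, put
$$N_j=\{x\in E:\pi x\in W_{j-1}\},\qquad H_j=N_j/W_{j-1},\qquad Q_j=N_j/W_j.$$
Since $\pi^j$ kills $N_j$, we have $N_j\subset\pi^{e-j}E$. The preimages of $N_j$ and $W_j$ under $\pi^{e-j}$ are $U_{j-1}$ and $U_j$. So there is an isomorphism
$$\pi^{e-j}:\ (P_j^D)^\vee=U_{j-1}/U_j\ \xrightarrow{\ \sim\ }\ Q_j,\tag{4}$$
which is the identity for $j=e$. Put $Q_0=Q_e^{(p)}=(P_0^D)^\vee$.

Each $Q_j$ is thus a bundle of rank $h-d$, and the tautological sequence
$$0\to P_j\xrightarrow{\iota}H_j\xrightarrow{q}Q_j\to0$$
shows that $H_j$ is a bundle of rank $h$. A map and its transpose have the same determinant. By Lemma 2, it therefore suffices to give an exact sequence
$$0\to Q_{j-1}\xrightarrow{\alpha}H_j\xrightarrow{\beta}P_{j-1}\to0\tag{5}$$
such that $\beta\iota=\mu_j$ and $q\alpha$ is the transpose of $\mu_j^D$.

**Case $j\ge2$.** Let $\alpha$ be induced by the inclusion $N_{j-1}\subset N_j$, and let $\beta$ be multiplication by $\pi$. Then $\beta\iota=\mu_j$. The map $\pi:N_j\to W_{j-1}$ is onto because $W_{j-1}\subset\pi E$, and the preimage of $W_{j-2}$ is $N_{j-1}$. So (5) is exact.

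The transpose of $\mu_j^D$ is $\pi:U_{j-2}/U_{j-1}\to U_{j-1}/U_j$. Under (4) it sends the class of $\pi^{e-j+1}x$ to the class of $\pi^{e-j}(\pi x)$, so it equals $q\alpha$.

**Case $j=1$.** Here $H_1=\ker\pi=\pi^{e-1}E$. Let $\beta=v$, so that $\beta$ is surjective and $\beta\iota=\mu_1$. By Lemma 1, $F$ induces a map
$$\alpha:Q_0=(N_e/\omega)^{(p)}\to\ker\beta.$$
Now $Q_0$ is a subbundle of $(E/\omega)^{(p)}$, and $F:(E/\omega)^{(p)}\to E$ is injective on every fibre, by (A) over the residue fields of $S$. So $\alpha$ is a fibrewise injective map between bundles of rank $h-d$. Hence it is an isomorphism onto $\ker\beta$, and (5) is exact.

To compute the transpose of $\mu_1^D$, take $y\in N_e^{(p)}$ and $\xi\in W_1^D$. Write $Fy=\pi^{e-1}z$ and $\xi=\pi^{e-1}\zeta$. Then
$$\langle y,\mu_1^D\xi\rangle=\langle y,V^D\zeta\rangle=\langle Fy,\zeta\rangle=\langle z,\xi\rangle.$$
So the transpose sends $y$ to the class of $z$ in $U_0/U_1$. Under (4) this is the class of $\pi^{e-1}z=Fy$, which is $q\alpha(y)$. This proves (b).

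### Part (c)

We have
$$\mathrm{Ha}_j=\bigl(\mu_{j+1}\circ\dots\circ\mu_e\bigr)^{(p)}\circ\bigl(\mu_1\circ\dots\circ\mu_j\bigr).$$
Indeed, let $x=\pi^{e-j}z\in W_j$. The right-hand factor sends $x$ to $v(\pi^{e-1}z)$, the class of $Vz$. The left-hand factor sends this to the class of $\pi^{e-j}Vz=Vx$.

By (a), the same formula holds for $G^D$. Take determinants in both formulas. The tensor product of the isomorphisms of (b) for $\mu_1,\dots,\mu_j$ with the Frobenius pullbacks of those for $\mu_{j+1},\dots,\mu_e$ gives (c). ∎

## 5. Why Lemma 1 is needed

The theorem does not follow from the linear algebra of $(E,F,V,W_\bullet)$ alone. Take $S=\operatorname{Spec}\mathbb F_p$, $f=1$ and $e=2$. Let $E$ be free over $\mathbb F_p[\pi]/(\pi^2)$ on $x_1,x_2$, and set
$$\omega=\pi E,\qquad W_1=\mathbb F_p\,\pi x_1,\qquad V=\pi,\qquad Fx_1=\pi x_2,\qquad Fx_2=\pi x_1.$$
Then $\operatorname{im}V=\ker F=\omega$ and $\operatorname{im}F=\ker V$. We have $\mu_1=0$, because $Vx_1\in W_1$. But $\mu_1^D\ne0$, because $x_1\in N_2$ and $Fx_1\notin W_1$.

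So every proof must use something more about $G$. In [B1] it is a lift of the base. Here it is the existence of the isogenous group $G'$ over the same base.
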